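\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\size}[1]{\left|#1\right|}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\Br}{{\sf Br}}
\newcommand{\dem}{{\sf dem}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pre}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{cl}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{obs}[theo]{Observation}

\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
{\sc #1}\\ {\bf Input:} #2\\ {\bf Question:} #3\end{minipage}}\par\medskip}

\title{Optimal inapproximability of embedding into a given tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
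An \emph{embedding} of an unweighted graph $G$ into an unweighted graph $H$ is an injection $F:V(G)\to V(H)$. Its \emph{expansion} $e_F$ and \emph{contraction} $c_F$ are the largest factors by which it lengthens and shortens a distance, and its \emph{distortion} is $e_F\cdot c_F$. When $H$ is a given tree, finding a non-contracting embedding is fixed parameter tractable in the distortion and the maximum degree of $H$. Fellows et al., and later Ghosh, Kolay and Mishra, asked what happens when the degree is unbounded.

We show that the problem then becomes essentially as hard to approximate as it can be. For every $\eps>0$, given two trees with at most $N$ vertices, it is NP-hard to decide whether there is a non-contracting embedding of distortion $2$, or every embedding has distortion more than $N^{2-\eps}$. For bijections between trees, it is NP-hard to tell distortion $4$ from distortion $N^{2-\eps}$. The constants $2$ and $4$ and the exponent $2$ are all optimal. The factor $N^{2-\eps}$ remains hard for trees of maximum degree three. The best earlier hardness factor for unweighted trees that we know of is $9/4$.

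We also show that the degree that matters is that of $G$. Non-contracting embedding into an arbitrary tree is fixed parameter tractable in the distortion and the maximum degree of $G$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An embedding of small distortion lets us move an algorithmic problem from one metric space to another, where it may be easier to solve. It also certifies that the first space resembles a part of the second. For two graphs of the same order, the least distortion of a bijection measures how far they are from being isomorphic. Both uses call for algorithms that find an embedding of nearly minimum distortion.

The most interesting inputs are those for which the minimum is small. For these one can hope for an exact algorithm that is efficient for each fixed distortion $d$. Failing that, one can hope for an embedding whose distortion is bounded by some function of $d$. Trees are the natural place to test these hopes, since isomorphism and subgraph isomorphism between trees are solvable in polynomial time~\cite{Matula}.

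\subsection{Embedding into a given graph}

Kenyon, Rabani and Sinclair~\cite{KRS} introduced the problem of finding a bijection of minimum distortion. When the target is a tree of maximum degree $\Delta$, they solved it for unweighted graphs in time $O(n^2\cdot 2^{\Delta^{\mu^3}})$, where $\mu$ bounds the expansion and the contraction. Fellows et al.~\cite{FFL} gave fixed parameter tractable (FPT) algorithms for non-contracting embeddings into paths, with parameter $d$, and into trees, with parameters $d$ and $\Delta$. They noted that embedding into wheels, which have treewidth $3$, is NP-complete for $d=2$. They left open the cases of cycles and of trees of unbounded degree.

Ghosh, Kolay and Mishra~\cite{GKM} settled the case of cycles. They also gave FPT algorithms for generalized theta graphs, and for graphs of bounded degree and bounded connected treewidth. Carpenter et al.~\cite{CFL} treated subdivisions of a fixed graph. The paper~\cite{GKM} ends with two questions: the parameterized complexity of embedding into trees of unbounded degree and, more generally, into graphs of constant treewidth.

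Lower bounds have been studied mostly for bijections. Papadimitriou and Safra~\cite{PS} ruled out approximation factors below $3$ for point sets in $\mathbb{R}^3$. Hall and Papadimitriou~\cite{HP} ruled out large factors for point sets on the line, on instances whose optimum is itself large. For general metrics, Khot and Saket~\cite{KS} ruled out the factor $(\log n)^{1/4-\eps}$ unless NP has quasi-polynomial time algorithms. The work closest to ours is that of Cary, Rudra and Sabharwal~\cite{CRS}, who ruled out factors below $9/4$ for bijections between unweighted trees. In particular, NP-hardness of the bijective problem on trees is due to them.

These results leave room for a constant factor approximation on unweighted trees. Such an approximation does exist if the algorithm may choose the target tree~\cite{CDN}. A gap between constant and polynomial distortion is known for a quite different target, namely $\mathbb{R}^k$ with fixed $k\geq 3$~\cite{MS}.

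\subsection{Our contributions}

We write $n$ and $N$ for the numbers of vertices of $G$ and $H$. Below, $\eps>0$ is an arbitrary constant.

\begin{itemize}
\item[(a)] {\bf In Section~\ref{sec:trees}, we prove that for trees $G$ and $H$ it is NP-hard to decide whether there is a non-contracting distortion $2$ embedding, or every embedding has distortion more than $N^{2-\eps}$} (Theorem~\ref{theo:main}). This answers the question of~\cite{FFL} and the questions of~\cite{GKM}: the problem is NP-complete for every fixed $d\geq2$, already at treewidth $1$. It also rules out parameterized approximation, even within $f(d)\cdot N^{2-\eps}$. Both ends of the gap are tight, because the case $d=1$ is polynomial and distortion below $n^2$ is trivial to achieve.

\item[(b)] {\bf The same reduction shows that for bijections between two $n$-vertex trees it is NP-hard to tell distortion $4$ from distortion more than $n^{2-\eps}$.} This raises the factor $9/4$ of~\cite{CRS} to $n^{2-\eps}$, and so determines the approximability of the problem of~\cite{KRS} on unweighted graphs. The constant $4$ is optimal, because a bijection of smaller distortion is an isomorphism. For trees of maximum degree $3$ we obtain the gap $O(\log^2 n)$ versus $n^{2-\eps}$ (Corollary~\ref{cor:cubic}).

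\item[(c)] {\bf In Section~\ref{sec:fpt}, we give an FPT algorithm for non-contracting embedding of a graph $G$ into a tree of arbitrary degree, with parameters $d$ and the maximum degree of $G$} (Theorem~\ref{theo:fpt}). For fixed $d$, a degree bound on $H$ implies one on every $G$ that embeds into it, so this extends the tractable case of~\cite{FFL}.
\end{itemize}

We outline the proof of (a) and (b). A familiar way to encode a partition problem in a pair of trees is to represent each number by a bunch of leaves. See~\cite{AFN,BGP} for such reductions in the setting of additive distortion; as in~\cite{BGP}, we make the bunches so large that the other vertices are negligible. If the bunches hang on long paths, then splitting a bunch is very expensive. Unfortunately the intended embedding, which brings three distant bunches together, is then very expensive too.

We avoid this by breaking the merger of three bunches into $O(\log N)$ steps, each of which changes distances by a factor of at most $2$. Every intermediate stage is placed in \emph{both} trees. The intended embedding sends each stage to the next one, and so performs the whole merger at the cost of a single step.

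The spare stages give a dishonest embedding more freedom. It can use a triple of numbers several times, or even a negative number of times. However, it can do so only $O(\log N)$ times, since that is the number of stages. We therefore need a partition problem whose negative instances have no solution even with small integer multiplicities. In Section~\ref{sec:partition} we derive one from Dinur's theorem on closest lattice vectors~\cite{Dinur}, which is the only external result that the reduction uses.

\section{Preliminaries}
\label{sec:prelim}

\subsection{General notation}

Graphs that carry a metric are finite, unweighted and connected, with at least two vertices. We write $D_G$ for the shortest path distance in $G$, $\Delta(G)$ for the maximum degree, and $B_G(z,r)$ for the set of vertices within distance $r$ of $z$. In a rooted tree $H$, the subtree formed by $u$ and its descendants is $H_u$. Logarithms are to base $2$.

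An algorithm is FPT in a parameter $k$ if its running time is a computable function of $k$ times a polynomial in the input length. A problem that is NP-hard for a fixed value of $k$ has no such algorithm unless P${}={}$NP.

\subsection{Metric embedding}

For an embedding $F$ of $G$ into $H$, that is, an injection $V(G)\to V(H)$, put
$$
e_F=\max_{x\neq y}\frac{D_H(F(x),F(y))}{D_G(x,y)},\qquad
c_F=\max_{x\neq y}\frac{D_G(x,y)}{D_H(F(x),F(y))}.
$$
By the triangle inequality, $e_F$ is attained on an edge of $G$, so it is a positive integer. As in~\cite{FFL,GKM}, we call $F$ a \emph{non-contracting distortion $d$ embedding} if $c_F\leq1$ and $e_F\leq d$. We use the problem names of~\cite{GKM}.

\defproblem{Graph Metric Embedding}{Graphs $G$ and $H$, and a positive integer $d$.}{Does some embedding $F$ of $G$ into $H$ have $c_F\leq 1$ and $e_F\leq d$?}

\defproblem{Gen-Graph Metric Embedding}{Graphs $G$ and $H$, and a positive integer $d$.}{Does some embedding $F$ of $G$ into $H$ have $e_F\cdot c_F\leq d$?}

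The \emph{bijective} version of the second problem is the case $n=N$. The next observation shows how far a hardness result can possibly go.

\begin{obs}\label{obs:limits}
\begin{itemize}
\item[(i)] If $n\leq N$, an embedding with $e_F,c_F\leq n-1$ can be found in polynomial time.
\item[(ii)] If $H$ is a tree and $d=1$, {\sc Graph Metric Embedding} is solvable in polynomial time.
\item[(iii)] A bijection between two trees is an isomorphism or has distortion at least $4$.
\end{itemize}
\end{obs}

\begin{proof}
For (i), map $V(G)$ in any way onto the vertex set of a connected $n$-vertex subgraph of $H$. For (ii), note that subtrees of a tree inherit its distances. So the answer is yes exactly when $G$ is isomorphic to a subtree of $H$, which can be tested by~\cite{Matula}. For (iii), both $e_F$ and $c_F=e_{F^{-1}}$ are positive integers. If one of them is $1$, then $F$ or $F^{-1}$ maps edges to edges. The trees have equally many edges, so $F$ is an isomorphism.
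\end{proof}

\subsection{Closest vectors}

\begin{pre}[Dinur~\cite{Dinur}]\label{prop:dinur}
There are a constant $c>0$ and a polynomial time algorithm with the following property. Given a SAT formula $\varphi$ of sufficiently large length $s$, the algorithm outputs an integer matrix $A$ with linearly independent columns, an integer vector $b$ and a positive integer $r$. With $\gamma(s)=s^{c/\log\log s}$:
\begin{itemize}
\item[(i)] if $\varphi$ is satisfiable, then $\|Az-b\|_\infty\leq r$ for some integer vector $z$;
\item[(ii)] otherwise, $\|Az-b\|_\infty>\gamma(s)\cdot r$ for every integer vector $z$.
\end{itemize}
\end{pre}

The factor is usually quoted in terms of the dimension of the lattice, which in this reduction is polynomially related to $s$. We only use that $\gamma(s)/\log s\to\infty$. Formulas of bounded length can be solved directly, so we assume throughout that $s$ is large.

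\section{A partition problem with a gap}
\label{sec:partition}

In this section we turn Proposition~\ref{prop:dinur} into a statement about grouping small numbers into triples. The gadgets are standard in spirit; compare the reductions to {\sc 3-Dimensional Matching} and {\sc 3-Partition} in~\cite{GJ}. What has to be checked is that they are sound over the integers, and not only over $\{0,1\}$.

\begin{lem}\label{lem:equations}
From $\varphi$ we can compute in polynomial time a system $\cE$ of equations $x+y+z=\kappa$, where $\kappa\in\{0,1\}$ and the variables $x,y,z$ need not be distinct, such that:
\begin{itemize}
\item[(i)] if $\varphi$ is satisfiable, then $\cE$ has a $0/1$ solution;
\item[(ii)] otherwise, every integer solution $\xi$ of $\cE$ has $\|\xi\|_\infty>\gamma(s)/4$.
\end{itemize}
\end{lem}

\begin{proof}
Take $A,b,r$ from Proposition~\ref{prop:dinur}. By Cramer's rule we can compute $L=s^{O(1)}$ such that $\|Az-b\|_\infty\leq r$ implies $\|z\|_\infty<2^L$. Let $L'$ be the integer with $r<2^{L'}\leq 2r$. Let $\cE_0$ be the system $Az-b=e$ after the substitutions
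$$
z_j=\sum_{0\leq i<L}2^i(u_{ji}-u'_{ji}),\qquad e_j=\sum_{0\leq i<L'}2^i(v_{ji}-v'_{ji}).
$$
Then $\cE_0$ satisfies (i). It also satisfies (ii), since an integer solution bounded by $\gamma(s)/4$ gives $\|e\|_\infty\leq 2^{L'}\gamma(s)/2\leq\gamma(s)r$.

We now rewrite $\cE_0$ using additional variables. At each step, every integer solution of the new system restricts to a solution of the old one, and every $0/1$ solution of the old system extends to a $0/1$ solution of the new one. This preserves (i) and (ii).

First add variables $o,\iota$ with the equations $o+o+o=0$ and $\iota+o+o=1$. In the equations of $\cE_0$, write constants as multiples of $\iota$, move negative terms to the other side, and expand the coefficients in binary. Each side is now a sum of terms of the form $2^ix$.

Process each side for $i=0,1,2,\ldots$ in turn. While it has two terms $2^ix$ and $2^iy$, replace them by $2^i\sigma$ and $2^{i+1}\tau$. Here $\sigma,\tau,x',y'$ are new variables, subject to
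$$
x'+\tau=x,\qquad y'+\tau=y,\qquad x'+y'=\sigma .
$$
These equations imply $x+y=\sigma+2\tau$. For $x,y\in\{0,1\}$ they have a $0/1$ solution, with $\tau=xy$. The number $m$ of terms on the side never changes, and each exponent that occurs keeps exactly one term for good. So at most $m^2$ replacements are made.

After padding with the variable $o$, each equation of $\cE_0$ reads $\sum_i2^ix_i=\sum_i2^iy_i$. Replace it by the equations $x_i+o=y_i$. They imply it over the integers, and they follow from it over $\{0,1\}$ because binary expansions are unique. Finally, replace every equation of the form $x+y=z$ by $x+y+\bar z=1$ and $z+\bar z+o=1$, with a new variable $\bar z$.
\end{proof}

Next we define the partition problem.

\begin{defi}\label{defi:system}
A \emph{triple system} consists of a positive integer $W$, a nonempty set $P$ of integers in $[W,5W/4]$ called \emph{sizes}, and a set $Q$ of integers in $[3W,15W/4]$ called \emph{targets}. A \emph{triple} is a multiset of three sizes whose sum is a target. Let $\cR$ be the set of all triples, and let $\cR_q$ be the set of those with sum $q$. We require that
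\begin{itemize}
\item[(i)] $\size{P}=3\size{Q}$ and $\sum_{p\in P}p=\sum_{q\in Q}q$;
\item[(ii)] the three sizes in a triple are distinct, and $1\leq\size{\cR_q}\leq3$ for all $q\in Q$.
\end{itemize}
A \emph{solution} is a vector $y\in\mathbb{Z}^{\cR}$ such that
$$
\sum_{R\ni p}y_R=1\quad(p\in P),\qquad\qquad\sum_{R\in\cR_q}y_R=1\quad(q\in Q).
$$
\end{defi}

Thus a $0/1$ solution is a partition of $P$ into triples, one for each target. Because sizes and targets lie in narrow ranges, they can be added up in few ways.

\begin{obs}\label{obs:sums}
A multiset of elements of $P\cup Q$ with sum $p\in P$ is $\{p\}$. One with sum $q\in Q$ is either $\{q\}$ or a member of $\cR_q$.
\end{obs}

\begin{proof}
All elements are at least $W$, and $p<2W$. This gives the first statement. For the second, $q<4W$, so a target cannot be accompanied by another element, and there are at most three sizes. Two sizes add up to at most $5W/2<q$.
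\end{proof}

\begin{lem}\label{lem:system}
From $\varphi$ we can compute in polynomial time a triple system with $W,\size{\cR}\leq s^{O(1)}$ such that:
\begin{itemize}
\item[(i)] if $\varphi$ is satisfiable, then there is a $0/1$ solution;
\item[(ii)] otherwise, every solution $y$ has $\|y\|_\infty>\gamma(s)/4$.
\end{itemize}
\end{lem}

\begin{proof}
Take $\cE$ from Lemma~\ref{lem:equations}. We build a multigraph in which each node $v$ has a demand $\dem(v)$ and each link $\lambda$ has a weight $\delta(\lambda)$.
\begin{itemize}
\item An equation $E$ with right-hand side $\kappa$ gives a node $E^+$ of demand $\kappa$ and a node $E^-$ of demand $3-\kappa$.
\item A variable $x$ with $m$ occurrences, counted with multiplicity, gives nodes $x_i^+,x_i^-$ of demand $2$ for $i\in\mathbb{Z}/m\mathbb{Z}$. For each $i$ there is a link $x_i^+x_i^-$ of weight $2$. There are also links $x_i^-x_{i+1}^+$, $x_i^+E^+$ and $x_i^-E^-$ of weight $1$, where $E$ contains the $i$-th occurrence of $x$.
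\end{itemize}
Every node meets three links, and no two nodes meet the same three. The total weight and the total demand are both five times the total number of occurrences.

A \emph{pattern} at $v$ is a set of links at $v$ of total weight $\dem(v)$. An equation node has one or three patterns. A variable node has two: the \emph{first} consists of its link of weight $2$, and the \emph{second} of its other two links.

Number the links $1,\ldots,M$ and put $w(\lambda)=\lambda+4M\lambda^2+16M^3\lambda^3\leq21M^6$. Since $3M<4M$ and $3M+12M^3<16M^3$, the value $w(\lambda_1)+w(\lambda_2)+w(\lambda_3)$ determines the first three power sums of the $\lambda_i$. By Newton's identities it determines the multiset $\{\lambda_1,\lambda_2,\lambda_3\}$. Let $W=700M^6$, and define sizes and targets by
$$
p(\lambda,j)=W+7w(\lambda)+j\,\delta(\lambda)\quad(j\in\{0,1\}),\qquad
q(v)=3W+7\sum_{\lambda\ni v}w(\lambda)+\dem(v).
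$$
These numbers are distinct, lie in the required ranges, and satisfy Definition~\ref{defi:system}(i).

Suppose that $\sum_{i=1}^3p(\lambda_i,j_i)=q(v)$. Both $\sum_ij_i\delta(\lambda_i)$ and $\dem(v)$ lie between $0$ and $6$, so reducing modulo $7$ shows that they are equal. It follows that $\lambda_1,\lambda_2,\lambda_3$ are the three links at $v$, and that $\{\lambda_i:j_i=1\}$ is a pattern. Conversely, every pattern at $v$ gives a triple in this way. So the triples correspond to the pairs $(v,\pi)$ with $\pi$ a pattern at $v$, and Definition~\ref{defi:system}(ii) holds.

For $y\in\mathbb{Z}^{\cR}$, put $\alpha(v,\lambda)=\sum_{\pi\ni\lambda}y_{v,\pi}$. Then $y$ is a solution if and only if
\begin{equation}\label{eq:links}
\sum_\pi y_{v,\pi}=1\ \text{ for each node }v,\qquad
\alpha(u,\lambda)+\alpha(v,\lambda)=1\ \text{ for each link }\lambda=uv.
\end{equation}
Indeed, these are the conditions for $q(v)$ and for $p(\lambda,1)$. The condition for $p(\lambda,0)$ then reads $(1-\alpha(u,\lambda))+(1-\alpha(v,\lambda))=1$, which adds nothing.

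Let $\xi$ be a $0/1$ solution of $\cE$. If $\xi_x=1$, choose the first pattern at every $x_i^+$ and the second at every $x_i^-$. If $\xi_x=0$, do the opposite. At $E^+$ choose the links of the occurrences with value $1$, and at $E^-$ those of the occurrences with value $0$. Every link is chosen at exactly one of its ends, so we have a $0/1$ solution of~\eqref{eq:links}. This proves (i).

Now let $y$ be any solution, and for a variable $x$ let $a_i^\pm$ be the value of $y$ on the first pattern of $x_i^\pm$. At this node, $\alpha$ equals $a_i^\pm$ on the link of weight $2$ and $1-a_i^\pm$ on the other two links. The links $x_i^+x_i^-$ and $x_i^-x_{i+1}^+$ give $a_i^++a_i^-=1=a_i^-+a_{i+1}^+$. Hence $a_i^+$ does not depend on $i$; call it $\xi_x$. The link $\lambda=x_i^+E^+$ gives $\alpha(E^+,\lambda)=\xi_x$. Every pattern at $E^+$ has $\kappa$ links, so $\sum_{\lambda\ni E^+}\alpha(E^+,\lambda)=\kappa$. Thus $\xi$ solves $\cE$, and $\|\xi\|_\infty\leq\|y\|_\infty$. This proves (ii).
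\end{proof}

\section{{\sc Graph Metric Embedding} for trees}
\label{sec:trees}

In this section we prove the main theorem. We first describe an operation on trees that has small distortion, then build the two trees, and finally analyse their embeddings.

\subsection{Folding a tree}

\begin{defi}\label{defi:fold}
Let $T$ be a rooted tree and let $Z$ be a set of pairwise non-adjacent vertices other than the root. To \emph{fold} $Z$, we detach the children of each $v\in Z$ and attach them to the parent of $v$. The resulting tree $T/Z$ has the same vertex set as $T$, and the vertices of $Z$ are leaves in it.
\end{defi}

\begin{obs}\label{obs:fold}
For all vertices $x,y$ we have $D_T(x,y)\leq2D_{T/Z}(x,y)$ and $D_{T/Z}(x,y)\leq2D_T(x,y)$. If $x,y\notin Z$, then $D_{T/Z}(x,y)\leq D_T(x,y)$.
\end{obs}

\begin{proof}
Let $v\in Z$ have parent $u$ and a child $w$. The edge $uv$ lies in both trees. Hence the new edge $uw$ spans distance $2$ in $T$, and the old edge $vw$ spans distance $2$ in $T/Z$. No edges of other kinds change, which gives the first statement. For the second, send each vertex of $Z$ to its parent and fix all other vertices. This maps every edge of $T$ to an edge or a single vertex of $T/Z$.
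\end{proof}

Let $v_0,v_1,\ldots,v_\ell$ be a path leading away from the root, where $\ell$ is a power of two. To \emph{halve} it is to fold its vertices of odd index. If $\ell\geq2$, the path becomes $v_0,v_2,\ldots,v_\ell$. If $\ell=1$, it becomes the single vertex $v_0$, which takes over the children of $v_1$. In both cases the new length is $\lfloor\ell/2\rfloor$. Under repeated halving, the vertices that have left the path are always leaves attached to what remains of it.

\subsection{The two trees}

Fix a triple system and an integer $k\geq1$. For $q\in Q$ let $m_q=\size{\cR_q}$, and for $p\in P$ let $m_p$ be the number of triples containing $p$. Put
$$
K=2^k,\qquad t=2k,\qquad \Lambda=1+4K(t+1)\size{\cR},\qquad U=\Lambda+1.
$$
Certain leaves will be declared \emph{heavy}. All other vertices are \emph{light}, and folding does not change these labels.

\begin{defi}\label{defi:pieces}
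Let $R=\{p_1,p_2,p_3\}\in\cR$.
\begin{itemize}
\item[(i)] The rooted tree $\Gamma_R$ has a \emph{stem}, which is a path of length $K$ starting at the root, and three \emph{legs}, which are paths of length $K$ starting at the far end of the stem. The far end of the $i$-th leg carries $Up_i$ heavy leaves.
\item[(ii)] Let $S_R(K)=L_R(K)=\Gamma_R$. For $\ell=K,K/2,\ldots,1$, obtain $S_R(\lfloor\ell/2\rfloor)$ from $S_R(\ell)$ by halving the stem, and obtain $L_R(\lfloor\ell/2\rfloor)$ from $L_R(\ell)$ by halving all three legs.
\item[(iii)] The \emph{broom} $\Br(a,j)$ is a path of length $K$ starting at the root, whose far end carries $Ua$ heavy leaves and $j$ light leaves.
\end{itemize}
\end{defi}

The last trees of the two sequences can be read off from the definition. One falls apart into its three sizes, and the other depends only on their sum.

\begin{obs}\label{obs:ends}
Let $R\in\cR_q$. The tree $S_R(0)$ consists of the brooms $\Br(p,0)$ for $p\in R$, with a common root, together with $K$ light leaves at that root. The tree $L_R(0)$ is $\Br(q,3K)$.
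\end{obs}

\begin{defi}\label{defi:trees}
The \emph{stages} of $R$ are the $t$ trees $S_R(\ell)$ and $L_R(\ell)$ with $\ell\in\{1,2,4,\ldots,K/2\}$. Each of $G$ and $H$ is formed from disjoint rooted trees, called \emph{pieces}, by identifying their roots.
\begin{itemize}
\item The pieces of $H$ are the stages of all triples, and $\Gamma_R$ for each $R\in\cR$.
\item The pieces of $G$ are the stages of all triples, $\Br(p,0)$ for each $p\in P$, and $m_q-1$ copies of $\Br(q,3K)$ for each $q\in Q$. In addition, the root of $G$ receives $K\size{Q}$ light leaves.
\end{itemize}
Let $G^\circ$ be the subtree of $G$ obtained by deleting all its light leaves.
\end{defi}

\begin{obs}\label{obs:count}
The trees $G$ and $H$ both have $\Lambda$ light vertices, and they have equally many heavy vertices. Their common order is $N=O(Kk^2\size{\cR}^2W)$. The trees $G$, $G^\circ$ and $H$ have diameter at most $4K+2$ and pathwidth at most $3$.
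\end{obs}

\begin{proof}
Each $\Gamma_R$ and each stage has $4K$ light vertices besides the root, so $H$ has $\Lambda$ light vertices. Now ignore the root and the stages, which are common to both trees. What is left of $H$ has $4K\size{\cR}$ light and $U\sum_qm_qq$ heavy vertices. By Definition~\ref{defi:system}(i), the corresponding numbers for $G$ are
$$
K\size{P}+4K\sum_q(m_q-1)+K\size{Q}=4K\size{\cR},\qquad
U\sum_pp+U\sum_q(m_q-1)q=U\sum_qm_qq .
$$
Also $N\leq\Lambda+4WU(t+1)\size{\cR}$, and every vertex has depth at most $2K+1$. Finally, after deleting the root, each component becomes a forest of caterpillars when at most one more vertex, the far end of the stem, is deleted. Caterpillars have pathwidth at most $1$.
\end{proof}

\subsection{Hardness proof}

We first show that a partition into triples yields a very good embedding.

\begin{lem}\label{lem:complete}
If the triple system has a $0/1$ solution, then there is a bijection $F:V(G)\to V(H)$ with $e_F,c_F\leq2$ whose restriction to $G^\circ$ is a non-contracting distortion $2$ embedding.
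\end{lem}

\begin{proof}
Let $y$ be the solution. For each triple $R$ we act on the pieces of $H$ as follows.
\begin{itemize}
\item If $y_R=1$, halve the stem in each of $S_R(1),S_R(2),\ldots,S_R(K)=\Gamma_R$. These pieces become $S_R(0),S_R(1),\ldots,S_R(K/2)$.
\item If $y_R=0$, halve the legs in each of $L_R(1),L_R(2),\ldots,L_R(K)=\Gamma_R$. These pieces become $L_R(0),L_R(1),\ldots,L_R(K/2)$.
\end{itemize}
Each piece is acted on at most once. So altogether we fold a single set $Z$ of pairwise non-adjacent light vertices.

Up to isomorphism, the net effect is to keep every stage and to replace $\Gamma_R$ by $S_R(0)$ if $y_R=1$, and by $L_R(0)$ if $y_R=0$. The $\size{Q}$ triples with $y_R=1$ partition $P$. By Observation~\ref{obs:ends}, they contribute one broom $\Br(p,0)$ for each $p\in P$ and $K\size{Q}$ light leaves at the root. The remaining $m_q-1$ triples of $\cR_q$ each contribute a copy of $\Br(q,3K)$. Hence there is an isomorphism $F$ from $G$ to $H/Z$ that respects the labels light and heavy.

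View $F$ as a map into $H$. The vertices of $Z$ are light leaves of $H/Z$, so $F(V(G^\circ))$ avoids $Z$. Both statements now follow from Observation~\ref{obs:fold}.
\end{proof}

In the other direction, it is enough that \emph{one} of the expansion and the contraction is at most $K$. To prove this we keep track of the heavy vertices only.

\begin{defi}\label{defi:packing}
In $G$ or $H$, a \emph{bunch} is a maximal set of heavy leaves with a common parent, and a \emph{block} is the set of heavy vertices of a piece. The \emph{mass} of a bunch or block is its cardinality divided by $U$; this is an element of $P\cup Q$. A \emph{packing} of one of the two trees into the other assigns each bunch of the first to a block of the second, in such a way that the mass of every block equals the total mass assigned to it.
\end{defi}

\begin{lem}\label{lem:sound}
If some embedding $F$ of $G^\circ$ into $H$ has $e_F\leq K$ or $c_F\leq K$, then the triple system has a solution $y$ with $\|y\|_\infty\leq4k+1$.
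\end{lem}

\begin{proof}
Since $2t+1=4k+1$, the lemma follows from two claims, whose proofs are given next.

\begin{cl}\label{cl:pack}
If $e_F\leq K$, there is a packing of $G$ into $H$. If $c_F\leq K$, there is a packing of $H$ into $G$.
\end{cl}

\begin{cl}\label{cl:solution}
A packing in either direction yields a solution $y$ with $\|y\|_\infty\leq2t+1$.
\end{cl}
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:pack}]
The subtree $G^\circ$ contains all heavy vertices of $G$, with unchanged distances. Call $x$ and $F(x)$ \emph{partners} if both are heavy. As $H$ has only $\Lambda<U$ light vertices, fewer than $U$ heavy vertices of $G$ have no partner. The trees have equally many heavy vertices, so the same is true in $H$.

In either tree, two vertices of one bunch are at distance $2$. Two vertices of different blocks are at distance at least $2K+2$, because the path between them passes through the root and heavy vertices have depth at least $K+1$.

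Suppose that $e_F\leq K$. A bunch of $G$ has at least $U$ vertices, so some of them have partners. These partners are within distance $2K$ of one another, so they lie in a single block of $H$. Assign the bunch to that block.

Suppose that a block of mass $a$ receives total mass $a'$. Of the $Ua'$ vertices in the assigned bunches, at most $Ua$ have a partner and fewer than $U$ do not. So $a'<a+1$, and since masses are integers, $a'\leq a$. The total mass is the same in both trees, so equality holds for every block.

If $c_F\leq K$, the same argument applies with the two trees exchanged.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:solution}]
Every stage of $R$, and $\Gamma_R$ itself, has three bunches, whose masses are the elements of $R$. Every broom has one bunch. So the numbers of bunches and blocks of each mass are as follows.
\begin{center}
\begin{tabular}{l|cc}
 & mass $p\in P$ & mass $q\in Q$\\ \hline
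bunches of $G$ & $tm_p+1$ & $m_q-1$\\
blocks of $H$ & $0$ & $(t+1)m_q$\\ \hline
bunches of $H$ & $(t+1)m_p$ & $0$\\
blocks of $G$ & $1$ & $(t+1)m_q-1$
\end{tabular}
\end{center}
By Observation~\ref{obs:sums}, a packing gives each block either one bunch of its own mass, or three bunches whose masses form a triple. Let $z_R\geq0$ be the number of blocks that receive the triple $R$.

\begin{itemize}
\item {\bf Case 1 ($G$ is packed into $H$):} The first two rows give
$$
\sum_{R\ni p}z_R=tm_p+1,\qquad\sum_{R\in\cR_q}z_R=(t+1)m_q-(m_q-1)=tm_q+1 .
$$
Hence $y_R=z_R-t$ is a solution, and $y_R\geq-t$. The at most three values of $y$ on $\cR_q$ add up to $1$, so also $y_R\leq2t+1$.

\item {\bf Case 2 ($H$ is packed into $G$):} The block of mass $p$ takes one bunch of mass $p$, so the last two rows give
$$
\sum_{R\ni p}z_R=(t+1)m_p-1,\qquad\sum_{R\in\cR_q}z_R=(t+1)m_q-1 .
$$
Hence $y_R=t+1-z_R$ is a solution, and $y_R\leq t+1$. As before, this forces $y_R\geq1-2(t+1)=-2t-1$.\qedhere
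\end{itemize}
\end{proof}

The distortion that we force is exponential in $k$, whereas the multiplicities that we must exclude are only linear in $k$. This allows us to make $K$ almost as large as the trees themselves.

\begin{theo}\label{theo:main}
For every $0<\eps<1$, both of the following problems are NP-hard, even for trees of pathwidth at most $3$.
\begin{itemize}
\item[(i)] Given a tree with at most $N$ vertices and a tree $H$ with $N$ vertices, distinguish the case that the first has a non-contracting distortion $2$ embedding into $H$ from the case that every embedding $F$ has $e_F>N^{1-\eps}$ and $c_F>N^{1-\eps}$.
\item[(ii)] Given two trees with $N$ vertices each, distinguish the case that some bijection $F$ has $e_F,c_F\leq2$ from the case that every bijection $F$ has $e_F>N^{1-\eps}$ and $c_F>N^{1-\eps}$.
\end{itemize}
\end{theo}

\begin{proof}
Given $\varphi$, compute the triple system of Lemma~\ref{lem:system}. Let $a$ be a constant with $\size{\cR}^2W\leq s^a$. Build $G$, $G^\circ$ and $H$ with
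$$
k=\lceil(a+1)/\eps\rceil\cdot\lceil\log s\rceil .
$$
Then $K=s^{O(1)}$, so the construction takes polynomial time. For large $s$, Observation~\ref{obs:count} gives $N\leq Ks^{a+1}\leq K^{1+\eps}$, and therefore $N^{1-\eps}\leq K$. Since $k=O(\log s)$, for large $s$ we also have $4k+1\leq\gamma(s)/4$.

We output $(G^\circ,H)$ for (i) and $(G,H)$ for (ii). If $\varphi$ is satisfiable, Lemmas~\ref{lem:system} and~\ref{lem:complete} provide the required maps. If it is not, then by Lemma~\ref{lem:system} no solution has $\|y\|_\infty\leq4k+1$. By Lemma~\ref{lem:sound}, every embedding $F$ of $G^\circ$ into $H$ then has $e_F>K$ and $c_F>K$. The same holds for every bijection from $G$ to $H$, because restricting it to $G^\circ$ increases neither the expansion nor the contraction.
\end{proof}

Applying the theorem with $\eps/2$ gives the distortion gaps $2$ versus $N^{2-\eps}$ and $4$ versus $N^{2-\eps}$. By Observation~\ref{obs:limits}, the constants $2$ and $4$ cannot be lowered unless P${}={}$NP, and the exponent $2$ cannot be raised. We record the consequences for parameterized algorithms.

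\begin{coro}\label{cor:param}
\begin{itemize}
\item[(i)] For every fixed $d\geq2$, {\sc Graph Metric Embedding} and {\sc Gen-Graph Metric Embedding} are NP-complete on pairs of trees of diameter $O(\sqrt d)$. For every fixed $d\geq4$, so is bijective {\sc Gen-Graph Metric Embedding}.
\item[(ii)] Let $f$ be any function and let $0<\eps<1$. Unless P${}={}$NP, no algorithm running in time $f(d)\cdot N^{f(d)}$ can find an embedding of distortion at most $f(d)\cdot N^{2-\eps}$ for every pair of trees that has a non-contracting distortion $d$ embedding.
\end{itemize}
\end{coro}

\begin{proof}
The problems are clearly in NP. For (i), repeat the proof of Theorem~\ref{theo:main} with the least $k\geq1$ such that $K^2\geq d$. An unsatisfiable formula then forces distortion more than $K^2\geq d$, and the diameters are at most $4K+2$. For (ii), run the algorithm with $d=2$, within its time bound, on the instances of Theorem~\ref{theo:main}(i) for $\eps/3$. Then compute the distortion of its output. For large $N$ we have $f(2)N^{2-\eps}<N^{2-2\eps/3}$, so this separates the two cases.
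\end{proof}

\paragraph*{A note on trees of maximum degree three}

For bounded degree and constant distortion the bijective problem is polynomial~\cite{KRS}. The hardness returns as soon as polylogarithmic distortion is allowed.

\begin{coro}\label{cor:cubic}
There is a constant $C$ such that the following is NP-hard for every $0<\eps<1$. Given two $n$-vertex trees of maximum degree at most $3$, distinguish the case that some bijection has $e_F,c_F\leq C\log n$ from the case that every bijection has $e_F,c_F>n^{1-\eps}$.
\end{coro}

\begin{proof}
From a rooted tree $T$ on $n$ vertices we build a tree $T'$ on the same vertex set. Arrange each maximal set $Y$ of siblings in a binary tree of height at most $\log n$; the root alone counts as such a set. This binary tree has $\size{Y}+1$ unused child positions. Give one of them to each $v\in Y$, and attach there the binary tree formed by the children of $v$, if $v$ has any.

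The tree $T'$ has maximum degree at most $3$. An edge of $T'$ spans distance at most $3$ in $T$, and an edge of $T$ spans distance at most $3\log n+1$ in $T'$. Apply this construction to both trees of Theorem~\ref{theo:main}(ii), taken with $\eps/2$. The expansion and the contraction of any bijection each change by a factor of at most $3(3\log n+1)$, which is less than $n^{\eps/2}$ for large $n$.
\end{proof}

The reduction is polynomial, so $\mu=C\log n$ is $O(\log s)$. Suppose that an algorithm could decide, for such trees, whether a bijection with $e_F,c_F\leq\mu$ exists in time $2^{2^{o(\mu)}}n^{O(1)}$. It would solve SAT in time $2^{s^{o(1)}}$. Under the Exponential Time Hypothesis, a doubly exponential dependence on $\mu$, as in~\cite{KRS}, is therefore unavoidable.

\section{{\sc Graph Metric Embedding} for bounded degree input graphs}
\label{sec:fpt}

In this section $H$ is an arbitrary rooted tree, and $G$ is a graph of maximum degree at most $\Delta$, where $\Delta\geq2$. Every ball of radius $2d$ in $G$ has at most $\beta=\Delta^{2d+1}$ vertices.

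We use dynamic programming over $H$. The algorithms of~\cite{FFL,GKM} record where vertices go inside a ball of $H$, which is too much information when $H$ has large degree. We record only their depths, and choose the subtrees by bipartite matching, as is done for subtree isomorphism~\cite{Matula}. The function $g_f$ below plays the role of the type-lists of~\cite{FFL}.

For $X\subseteq V(G)$, let $\partial X$ be the set of vertices of $X$ that have a neighbour outside $X$.

\begin{defi}\label{defi:partial}
Let $u\in V(H)$ and $\emptyset\neq X\subseteq V(G)$. For a map $f:X\to V(H_u)$, put $h_f(x)=D_H(u,f(x))$. We call $f$ a \emph{partial embedding at $u$} if
\begin{itemize}
\item[(i)] $D_H(f(x),f(y))\geq D_G(x,y)$ for all $x,y\in X$;
\item[(ii)] $D_H(f(x),f(y))\leq d$ for all adjacent $x,y\in X$;
\item[(iii)] $h_f(x)\leq d$ for all $x\in\partial X$.
\end{itemize}
Its \emph{signature} consists of $X$, the restriction of $h_f$ to $\partial X$, and the function
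$$
g_f(y)=\max_{x\in X}\bigl(D_G(x,y)-h_f(x)\bigr),\qquad y\in V(G)\setminus X .
$$
The signature is \emph{near} a vertex $z\in V(G)$ if $\partial X\subseteq B_G(z,2d)$.
\end{defi}

The partial embeddings at the root with $X=V(G)$ are exactly the non-contracting distortion $d$ embeddings. By (i) and (iii), any two vertices of $\partial X$ are within distance $2d$ in $G$, so every signature is near some vertex. We now bound the number of signatures.

\begin{lem}\label{lem:signatures}
For each $z\in V(G)$, at most $\eta=2^{\beta\Delta}(d+1)^\beta(2d+1)^{(4d+1)^\beta}$ signatures are near $z$.
\end{lem}

\begin{proof}
Since $G$ is connected and $X\neq\emptyset$, the set $X$ is determined by the edges leaving it, directed outwards. Their tails lie in $B_G(z,2d)$, so there are at most $2^{\beta\Delta}$ choices for $X$. There are at most $(d+1)^\beta$ choices for $h_f$ on $\partial X$.

It remains to count the functions $g_f$ for a fixed $X\neq V(G)$. Fix $w_0\in\partial X$. For $x\in X$ and $y\notin X$ we have $D_G(x,y)=\min_{w\in\partial X}(D_G(x,w)+D_G(w,y))$. Hence $g_f(y)-D_G(w_0,y)$ depends on $y$ only through the vector
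$$
\bigl(D_G(w,y)-D_G(w_0,y)\bigr)_{w\in\partial X}\in\{-2d,\ldots,2d\}^{\partial X}.
$$
Taking $x=w_0$ in the definition of $g_f$ shows that $g_f(y)-D_G(w_0,y)\geq-d$. On the other hand, for every $x\in X$, conditions (i) and (iii) give
$$
D_G(x,y)-h_f(x)-D_G(w_0,y)\leq D_G(x,w_0)-h_f(x)\leq h_f(w_0)\leq d .
$$
So $g_f$ is determined by a map from at most $(4d+1)^\beta$ vectors to $\{-d,\ldots,d\}$.
\end{proof}

The \emph{branches} at $u$ are the set $\{u\}$ and the sets $V(H_v)$ for the children $v$ of $u$. The \emph{parts} of a partial embedding at $u$ are its restrictions to the nonempty preimages of the branches. The next lemma says that there are few parts, and that they can be exchanged for equivalent ones.

\begin{lem}\label{lem:exchange}
Let $f$ be a partial embedding at $u$ with parts $f_1,\ldots,f_m$.
\begin{itemize}
\item[(a)] Each $f_i$ is a partial embedding at $u$, their signatures are near a common vertex, and $m\leq\beta$.
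\item[(b)] Let $f'_1,\ldots,f'_m$ be partial embeddings at $u$ with the same signatures as $f_1,\ldots,f_m$. Suppose that the image of each lies in one branch, and that these branches are distinct. Then their union $f'$ is a partial embedding at $u$ with the same signature as $f$.
\end{itemize}
\end{lem}

\begin{proof}
Let $X$ and $X_i$ be the domains of $f$ and $f_i$. For $x\in X_i$ and $y\in X_j$ with $i\neq j$, we have $D_H(f(x),f(y))=h_f(x)+h_f(y)$, and likewise for $f'$.

(a) Conditions (i) and (ii) are inherited. A vertex $x\in\partial X_i$ lies in $\partial X$ or has a neighbour in another $X_j$. In both cases $h_f(x)\leq d$, which is (iii). By (i), any two vertices of $\bigcup_i\partial X_i$ are then within distance $2d$ in $G$, so this union lies in a ball of radius $2d$. If $m\geq2$, the sets $\partial X_i$ are nonempty and disjoint, so $m\leq\beta$.

(b) Fix $i\neq j$, and let $x$ range over $X_i$ and $y$ over $X_j$. Condition (i) for $f$ gives $h_f(y)\geq g_{f_i}(y)=g_{f'_i}(y)$ for all $y$. This means that $h_{f'}(x)+h_f(y)\geq D_G(x,y)$ for all $x,y$. Hence $h_{f'}(x)\geq g_{f_j}(x)=g_{f'_j}(x)$ for all $x$, which means that $h_{f'}(x)+h_{f'}(y)\geq D_G(x,y)$ for all $x,y$. So $f'$ satisfies (i).

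The functions $h_f$ and $h_{f'}$ agree on $\bigcup_i\partial X_i$. This set contains $\partial X$ and both ends of every edge between different sets $X_i$. So $f'$ satisfies (ii) and (iii), and $h_{f'}=h_f$ on $\partial X$. Finally, outside $X$ we have $g_{f'}=\max_ig_{f'_i}=\max_ig_{f_i}=g_f$.
\end{proof}

The algorithm keeps one partial embedding for each signature.

\begin{theo}\label{theo:fpt}
Let $G$ be a graph with $n$ vertices and maximum degree at most $\Delta$, and let $H$ be any tree with $N$ vertices. In time $2^{2^{\Delta^{O(d)}}}\cdot(nN)^{O(1)}$ one can find a non-contracting distortion $d$ embedding of $G$ into $H$, or conclude that there is none.
\end{theo}

\begin{proof}
Working upwards from the leaves, we compute for each $u\in V(H)$ a table with one partial embedding at $u$ for every signature that occurs at $u$. By Lemma~\ref{lem:signatures}, a table has at most $n\eta$ entries.

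To process $u$, we first make a list for each branch. The list of $\{u\}$ holds the $n$ maps that send a single vertex to $u$. The list of $V(H_v)$ holds those entries of the table of $v$ that satisfy (iii) at $u$. A partial embedding at $u$ with image in $V(H_v)$ is also a partial embedding at $v$, and passing from $v$ to $u$ adds $1$ to $h_f$ and subtracts $1$ from $g_f$. Hence each list represents every signature at $u$ that can be realized inside its branch.

Next, for each $z\in V(G)$, consider the listed signatures that are near $z$. Enumerate all nonempty sets of at most $\beta$ of them with pairwise disjoint domains. For each set, use bipartite matching to look for distinct branches whose lists contain these signatures. If such branches exist, form the union of the listed representatives. Add it to the table of $u$ if it is a partial embedding at $u$ with a new signature.

Every entry is a partial embedding, since this is tested directly. Conversely, let $f$ be any partial embedding at $u$. By Lemma~\ref{lem:exchange}(a), the set of signatures of its parts is enumerated, and a matching exists for it. By Lemma~\ref{lem:exchange}(b), the union that we form is a partial embedding with the signature of $f$, whichever matching was found. So the table is complete.

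At the root we look for an entry with domain $V(G)$. For each pair $u,z$ we enumerate at most $(\eta+1)^\beta$ sets. The total time is $\eta^{O(\beta)}(nN)^{O(1)}$, which is within the stated bound.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Between unweighted trees, isometric embeddings are easy to find. At the next possible value of the distortion, which is $2$ for non-contracting embeddings and $4$ for bijections, it is already NP-hard to beat the trivial bound $N^2$ by any polynomial factor. Thus the degree bound in the algorithms of~\cite{KRS,FFL,GKM} for trees and tree-like graphs cannot be dropped, even if we settle for an approximation. For non-contracting embeddings into trees it can, however, be moved from $H$ to $G$.

We mention two further questions. Our hard instances have pathwidth at most $3$, and it would be interesting to know how well the distortion can be approximated when $H$ is a caterpillar. Also, the running times in~\cite{FFL} and in Theorem~\ref{theo:fpt} are triply exponential in $d$, and we do not know whether a doubly exponential dependence suffices.

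\begin{thebibliography}{99}

\bibitem{AFN} P.~K. Agarwal, K.~Fox, A.~Nath, A.~Sidiropoulos and Y.~Wang. Computing the Gromov--Hausdorff distance for metric trees. \emph{ACM Transactions on Algorithms}, 14(2):24, 2018.

\bibitem{BGP} J.~Breitung, T.~Gervens and J.~P\"orzgen. Graph distortion distances, Gromov--Hausdorff and the hardness of Gromov--Wasserstein. arXiv:2610.16926, 2026.

\bibitem{CFL} T.~Carpenter, F.~V. Fomin, D.~Lokshtanov, S.~Saurabh and A.~Sidiropoulos. Algorithms for low-distortion embeddings into arbitrary 1-dimensional spaces. arXiv:1712.06747, 2017.

\bibitem{CRS} M.~Cary, A.~Rudra and A.~Sabharwal. On the hardness of embeddings between two finite metrics. In \emph{ICALP}, LNCS 3580, pages 1412--1423, 2005.

\bibitem{CDN} V.~Chepoi, F.~Dragan, I.~Newman, Y.~Rabinovich and Y.~Vax\`es. Constant approximation algorithms for embedding graph metrics into trees and outerplanar graphs. arXiv:1007.0489, 2010.

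\bibitem{Dinur} I.~Dinur. Approximating SVP$_\infty$ to within almost-polynomial factors is NP-hard. \emph{Theoretical Computer Science}, 285(1):55--71, 2002.

\bibitem{FFL} M.~Fellows, F.~V. Fomin, D.~Lokshtanov, E.~Losievskaja, F.~Rosamond and S.~Saurabh. Distortion is fixed parameter tractable. \emph{ACM Transactions on Computation Theory}, 5(4), 2013. Preliminary version: arXiv:0804.3028.

\bibitem{GJ} M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}. W.~H. Freeman, 1979.

\bibitem{GKM} A.~Ghosh, S.~Kolay and G.~Mishra. FPT algorithms for embedding into low complexity graphic metrics. arXiv preprint, January 2018.

\bibitem{HP} A.~Hall and C.~Papadimitriou. Approximating the distortion. In \emph{APPROX--RANDOM}, 2005.

\bibitem{KRS} C.~Kenyon, Y.~Rabani and A.~Sinclair. Low distortion maps between point sets. \emph{SIAM Journal on Computing}, 39(4):1617--1636, 2009.

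\bibitem{KS} S.~Khot and R.~Saket. Hardness of embedding metric spaces of equal size. In \emph{APPROX--RANDOM}, 2007.

\bibitem{MS} J.~Matou\v{s}ek and A.~Sidiropoulos. Inapproximability for metric embeddings into $\mathbb{R}^d$. In \emph{FOCS}, 2008. arXiv:0807.2472.

\bibitem{Matula} D.~W. Matula. Subtree isomorphism in $O(n^{5/2})$. \emph{Annals of Discrete Mathematics}, 2:91--106, 1978.

\bibitem{PS} C.~Papadimitriou and S.~Safra. The complexity of low-distortion embeddings between point sets. In \emph{SODA}, pages 112--118, 2005.

\end{thebibliography}
\end{document}
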